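# Resolving covers and lifts of finitely presented systems without transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher proved that every finitely presented system has a $u$-resolving Smale space extension. For transitive systems he also obtained a minimal extension and lifted finite-to-one factor maps to $s$-resolving maps. We strengthen these results with no recurrence hypothesis. Every finitely presented system has a canonical extension with a universal property. Every factor map, finite-to-one or not, lifts canonically to a map that is surjective on stable sets. It lifts to an $s$-bijective map if and only if it is finite-to-one. Finally, every Smale space has an $s/u$-bijective pair, so Putnam's homology is defined for all Smale spaces.

## 1. Introduction

A *system* is a nonempty compact metric space with a homeomorphism, always written $T$. Maps between systems are continuous and commute with $T$. A *factor map* is a surjective map.

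Write $x\sim_s x'$ (respectively $x\sim_u x'$) if $d(T^nx,T^nx')\to0$ as $n\to+\infty$ (respectively $n\to-\infty$). The classes are $W^s(x)$ and $W^u(x)$, and we call the sets $W^u(x)$ *leaves*. A map $\pi$ is *$u$-resolving*, *$u$-surjective* or *$u$-bijective* if every restriction $W^u(x)\to W^u(\pi x)$ is injective, surjective or bijective. The $s$-versions are defined in the same way.

A *Smale space* is an expansive system with canonical coordinates. A system is *finitely presented* if it is expansive and is a factor of a shift of finite type (SFT). Neither definition includes transitivity or non-wandering.

A *lift* of a factor map $\pi:X\to Y$ is a commutative square of factor maps
$$
\begin{array}{ccc}
\tilde X&\xrightarrow{\ \tilde\pi\ }&\tilde Y\\
{\scriptstyle\alpha}\big\downarrow&&\big\downarrow{\scriptstyle\beta}\\
X&\xrightarrow{\ \pi\ }&Y
\end{array}
$$
in which $\tilde X,\tilde Y$ are Smale spaces and $\alpha,\beta$ are $u$-resolving.

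### Previous results

To my knowledge, the best previous results are the following.

1. Every finitely presented system has a $u$-resolving Smale space extension (Fried [Fr]; Fisher [Fi, Theorem 1.1]). For a *transitive* system there is a minimal transitive such extension, and it is one-to-one over a residual set [Fi, Theorems 1.1 and 1.2].
2. For *sofic shifts*, conjugacies lift uniquely to Krieger's future cover [K]. Thomsen [T] gave an abstract characterization of that cover.
3. Putnam [P1] lifted almost one-to-one maps of irreducible Smale spaces to $s$-resolving maps. Fisher [Fi, Theorem 1.4] extended this to *finite-to-one* maps of *transitive* finitely presented systems. Boyle [B] constructed canonical lifts, also for infinite-to-one maps, in the *irreducible zero-dimensional* case.
4. Every *non-wandering* Smale space $Y$ has an $s/u$-bijective pair [P2, Theorem 2.6.3]. Such a pair consists of a $u$-bijective factor map onto $Y$ from a Smale space with totally disconnected stable sets, and an $s$-bijective factor map onto $Y$ from a Smale space with totally disconnected unstable sets.

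Later work, such as [DKW] and [DS], uses these results under the same recurrence hypotheses.

### New results

Given a map $\gamma:Z\to Y$, call a leaf of $Z$ *full* if it maps onto a leaf of $Y$. Call $\gamma$ a *regular cover* if $Z$ is a Smale space, $\gamma$ is $u$-resolving, and the union of the full leaves is dense in $Z$ and maps onto $Y$.

**Theorem A.** *Every finitely presented system $Y$ has a regular cover $\kappa:K(Y)\to Y$ with the following properties.*

1. *$\kappa$ is one-to-one over a residual subset of $Y$.*
2. *For each regular cover $\gamma:Z\to Y$ there is a unique map $\theta:Z\to K(Y)$ with $\kappa\theta=\gamma$. It is a $u$-bijective factor map.*
3. *Each conjugacy $Y\to Y'$ lifts to a unique conjugacy $K(Y)\to K(Y')$.*
4. *If $Y$ is a Smale space, then $\kappa$ is a conjugacy, and every regular cover of $Y$ is $u$-bijective.*

Call a lift *tight* if $\alpha$ is a $u$-bijective factor map onto $K(X)$ followed by $\kappa$, and likewise for $\beta$ and $K(Y)$. When $X$ and $Y$ are Smale spaces, this says that $\alpha$ and $\beta$ are $u$-bijective.

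**Theorem B.** *To every factor map $\pi:X\to Y$ of finitely presented systems one can assign a tight lift with the following properties.*

1. *$\tilde\pi$ is $s$-surjective.*
2. *$\alpha$ and $\beta$ are one-to-one over residual subsets of $X$ and $Y$.*
3. *Suppose $\pi':X'\to Y'$ is another such factor map, and $g:X\to X'$, $h:Y\to Y'$ are conjugacies with $\pi'g=h\pi$. Then $(g,h)$ extends uniquely to a conjugacy of the two squares.*

**Theorem C.** *For a factor map $\pi:X\to Y$ of finitely presented systems, the following are equivalent.*

1. *Every periodic point of $Y$ has finitely many preimages.*
2. *$\pi$ is finite-to-one.*
3. *The cardinalities of the fibres of $\pi$ are bounded.*
4. *$\pi$ has a lift with $\tilde\pi$ $s$-resolving.*
5. *$\pi$ has a tight lift with $\tilde\pi$ $s$-bijective.*

**Theorem D.** *Every finitely presented system has a regular cover whose domain has totally disconnected stable sets and is an $s$-bijective factor of an SFT. Every Smale space has an $s/u$-bijective pair.*

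Putnam defines homology groups $H^s_*$ and $H^u_*$ from any $s/u$-bijective pair, and proves that they do not depend on the pair [P2, Definition 5.1.11 and Theorem 5.5.1]. By Theorem D they are defined for every Smale space. This includes every locally maximal hyperbolic set and every Anosov diffeomorphism of a closed manifold.

Theorem A strengthens [Fi, Theorem 1.1] and extends Krieger's theorem to all dimensions. The transitive clause of Fisher's theorem follows by restricting $\kappa$ to a basic set that maps onto $Y$. Theorem C removes transitivity from [Fi, Theorem 1.4], strengthens its conclusion, and shows that the remaining hypothesis is necessary. Theorem B treats all factor maps. The Smale spaces we construct need not be transitive, and we do not claim that the lift in Theorem C is canonical.

### Method

We use a form of the subset construction of automata theory, which underlies [K] and [B]. The idea of recording preimages of unstable sets appears in [P1], and that of recording the different unstable sets accumulating at a point appears in [Fi]. Here we topologize pointed closed unions of leaves directly and show that they form a Smale space. This needs neither Markov partitions nor recurrence.

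## 2. Preliminaries

For $I\subset\mathbb Z$ put $d_I(x,x')=\sup_{n\in I}d(T^nx,T^nx')$. We write $d_{\le n}$ and $d_{\ge n}$ when $I$ is a half-line, and set $d^-=d_{\le0}$, $d^+=d_{\ge0}$. Sequences need only be defined for large indices.

In each argument we assume that the given maps between expansive systems are 1-Lipschitz. For a map $p$ this is arranged by replacing $d(x,x')$ with $\max\{d(x,x'),d(px,px')\}$. We then fix $c>0$ so that $d_{\mathbb Z}(x,x')\le10c$ implies $x=x'$ in each of these systems. Compactness gives:

**(E0)** For every $\varepsilon>0$ there is $N$ such that $d_{[-N,N]}(x,x')\le10c$ implies $d(x,x')\le\varepsilon$.

We use two consequences and their time reversals.

**(E1)** If $d_{\le n}(x,x')\le10c$, then $d_{\le n-N}(x,x')\le\varepsilon$, with $\varepsilon,N$ as in (E0). In particular $x\sim_ux'$.

**(E2)** If $d(x_k,x_k')\to0$ and $d_{\le n}(x_k,x_k')\le10c$ for a fixed $n$, then $d^-(x_k,x_k')\to0$.

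Canonical coordinates means that for every $\varepsilon>0$, any two sufficiently close points $z,z'$ admit a point $[z,z']$ with
$$d^+([z,z'],z)\le\varepsilon,\qquad d^-([z,z'],z')\le\varepsilon .$$
For $\varepsilon\le c$ this point is unique and depends continuously on $(z,z')$.

We use the following standard facts.

- Our definition of a Smale space agrees with Ruelle's after a change of metric [Fr].
- Smale spaces have the shadowing property [O]. In particular they are finitely presented, by shadowing the pseudo-orbits in a fine finite net.
- A totally disconnected Smale space is conjugate to an SFT [P2, Theorem 2.2.8].

A set is *saturated* if it is a union of leaves. *Invariant* means $TA=A$.

**Lemma 1.** *Let $Z$ be a Smale space.*

*(a) If $z_k\to z$ and $z'\sim_uz$, there are $n$ and $z_k'\to z'$ with $d_{\le-n}(z_k,z_k')\le c$.*

*(b) The closure of a nonempty invariant saturated subset of $Z$ is saturated and is a Smale space.*

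*(c) A nonempty fibre product of two Smale spaces over an expansive system is a Smale space.*

*Proof.* (a) For large $n$ we have $[T^{-n}z',T^{-n}z]=T^{-n}z'$, and the bracket is defined near this pair. Put $z_k'=T^n[T^{-n}z',T^{-n}z_k]$.

(b) The closure is saturated by (a). It is therefore closed under the bracket, since $[z,z']\sim_uz'$.

(c) Take brackets coordinatewise. The two images in the base stay within $2c$ at all times, so they are equal. ∎

A map $q$ is *pre-injective* if $z\sim_sz'$, $z\sim_uz'$ and $qz=qz'$ together imply $z=z'$. Resolving maps are pre-injective, and so are compositions of pre-injective maps. The next lemma is the classical "no diamonds" count.

**Lemma 2.** *Let $q:Z\to Y$ be pre-injective, with $Z$ a Smale space and $Y$ expansive. There is $N$ such that each fibre has at most $N$ points and the preimage of each leaf consists of at most $N$ leaves.*

*Proof.* Choose $\delta$ so that $\delta$-pseudo-orbits in $Z$ are $c$-shadowed. Partition $Z$ into $m$ cells of diameter less than $\delta$.

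Suppose that $i<j$, that $d_{[i,j]}(qz,qz')\le c$, and that the orbits of $z,z'$ share a cell at time $i$ and at time $j$. Follow $z'$ during $[i,j)$ and $z$ at all other times. This is a $\delta$-pseudo-orbit, shadowed by some $w$. Then $w\sim_sz$, $w\sim_uz$ and $d_{\mathbb Z}(qw,qz)\le2c$. So $w=z$, and hence
$$d_{[i,j)}(z,z')\le c.\tag{1}$$

Given $m^2+1$ distinct points in one fibre, choose $[i,j)$ so large that (1) fails for every pair. Given $m^2+1$ points in distinct leaves over one leaf, first choose $j$ so that their images are pairwise within $c$ at all times $\le j$. Then use (E1) to choose $i$ so that (1) fails for every pair.

In both cases two of the points share cells at times $i$ and $j$, a contradiction. So $N=m^2$ works. ∎

## 3. A Smale space of pointed sets

### The topology

Let $p:X\to Y$ be a map of expansive systems. For $n\ge0$ put
$$
\begin{aligned}
R=R(p)&=\{(x,y)\in X\times Y: px\sim_uy\},\\
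R_n&=\{(x,y):d_{\le-n}(px,y)\le c\},\\
U_n&=\{(x,y):d_{\le-n}(px,y)<2c\}.
\end{aligned}
$$
The sets $R_n$ are compact and increase to $R$. Give $R$ the inductive limit topology.

Each $U_n$ is open, because within each $R_m$ it is defined by finitely many strict inequalities. By (E1), $R_n\subset U_n\subset R_{n+N}$ for a fixed $N$. Hence $R$ is locally compact, Hausdorff and second countable, and convergence is described as follows.

**(C)** $(x_k,y_k)\to(x,y)$ in $R$ if and only if it converges in $X\times Y$ and, for some fixed $n$, $d_{\le-n}(px_k,y_k)\le c$ for all large $k$.

By (E1), the constant $c$ in (C) may be replaced by any number in $(0,10c]$. Thus the topology is independent of the metrics and of $c$, and $T\times T$ is a homeomorphism of $R$. From now on, convergence of such pairs means convergence in $R$.

Let $\mathcal F(R)$ be the space of closed subsets of $R$ with the Fell topology. This is the Hausdorff metric topology on the sets $F\cup\{\infty\}$ in the one-point compactification of $R$. It is compact and metrizable. We have $F_k\to F$ exactly when:

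**(F1)** each point of $F$ is a limit of points $r_k\in F_k$;

**(F2)** each subsequential limit in $R$ of points $r_k\in F_k$ belongs to $F$.

Define
$$\mathcal P(p)=\{(y,A):\ A\times\{y\}\text{ is a closed subset of }R,\ \ y\in pA\},$$
viewed as a subspace of $Y\times\mathcal F(R)$. It is closed: the condition $y\in pA$ passes to limits because all pairs $(x,px)$ lie in the compact set $R_0$. So $\mathcal P(p)$ is a system under $T(y,A)=(Ty,TA)$. Write $\beta(y,A)=y$, and choose a metric $D$ on $\mathcal P(p)$ for which $\beta$ is 1-Lipschitz.

If $(y,A)\in\mathcal P(p)$ and $y'\in pA$, then $(y',A)\in\mathcal P(p)$ by (C). We call this *rebasing*. It satisfies
$$d^-(y_k,y_k')\to0\quad\Longrightarrow\quad D^-\big((y_k,A_k),(y_k',A_k)\big)\to0.\tag{2}$$
Indeed, by (C), $(x_k,y_k)\to(x,y)$ if and only if $(x_k,y_k')\to(x,y)$. So the two sequences in (2) have the same limit along any subsequence where both converge, and their $D$-distance tends to $0$. Applying this to their images under $T^{-n_k}$, for arbitrary $n_k\ge0$, gives (2). In particular $(y,A)\sim_u(y',A)$.

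### Saturated sets

Now let $Z\xrightarrow{\nu}X\xrightarrow{p}Y$ be maps, with $Z$ a Smale space and $X,Y$ expansive. Put $q=p\nu$ and
$$\mathcal S(q)=\{(y,S)\in\mathcal P(q):S\text{ is saturated}\},\qquad H=\{(y,\nu S):(y,S)\in\mathcal S(q)\}.$$
Both sets are invariant and closed under rebasing. When $\nu$ is the identity, $H=\mathcal S(q)$.

**Lemma 3.** *$H$ is a compact subset of $\mathcal P(p)$, and it has the following property.*

**(H)** *For every $\varepsilon>0$ there is $\delta>0$ with this property. Suppose $(y,A),(y',B)\in H$ are within $\delta$, and $x\in A$ satisfies $d^-(px,y)\le c$. Then some $x'\in B$ satisfies*
$$d^+(x,x')\le\varepsilon,\qquad d^-(px',y')\le2c.$$

*Proof.* We first show that $\mathcal S(q)$ is closed. Let $(y_k,S_k)\to(y,S)$ with each $S_k$ saturated, and let $z\in S$ and $z'\sim_uz$. By (F1), there are $z_k\in S_k$ with $(z_k,y_k)\to(z,y)$. Lemma 1(a) and (C) give $z_k'\in S_k$ with $(z_k',y_k)\to(z',y)$. Hence $z'\in S$.

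The function $\nu\times\mathrm{id}:R(q)\to R(p)$ is continuous. It is proper, since the preimage of $R_n(p)$ is $R_n(q)$. It therefore extends to the one-point compactifications. Consequently $(y,S)\mapsto(y,\nu S)$ is continuous into $\mathcal P(p)$, and $H$ is compact.

Suppose (H) fails for some $\varepsilon$. Then there are $(y_k,S_k),(y_k',S_k')\in\mathcal S(q)$ whose images in $H$ have distance tending to $0$, and $z_k\in S_k$ with $(z_k,y_k)\in R_0$, such that no $x'\in\nu S_k'$ works for $x=\nu z_k$. Passing to a subsequence,
$$(y_k,S_k)\to(y,S),\qquad(y_k',S_k')\to(y,S'),\qquad(z_k,y_k)\to(z,y)\in R_0,$$
where $\nu S=\nu S'$ and $z\in S$.

Put $v_k=[z_k,z]\in S$. Then $d^+(v_k,z_k)\to0$ and $d^-(v_k,z)\to0$. Choose $w_k\in S'$ with $\nu w_k=\nu v_k$. For large $k$ we have $d^-(qw_k,y)\le2c$. Along a further subsequence, therefore, $(w_k,y)\to(w,y)$, with $w\in S'$ and $\nu w=\nu z$. In particular $(w,y)\in R_0$.

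By (F1), choose $u_k\in S_k'$ with $(u_k,y_k')\to(w,y)$. Put $z_k'=[w_k,u_k]\in S_k'$. Then
$$d^+(\nu z_k',\nu z_k)\le d^+(z_k',w_k)+d^+(v_k,z_k)\to0.$$
Also $d^-(z_k',u_k)\to0$, so $(z_k',y_k')\to(w,y)$. This limit lies in the open set $U_0$. Thus $x'=\nu z_k'$ works for large $k$, a contradiction. ∎

**Proposition 4.** *$H$ is a Smale space, and its leaves are*
$$W^u(y,A)=\{(y',A):y'\in pA\}.\tag{3}$$
*In particular $\beta:H\to Y$ is $u$-resolving. Moreover:*

**(L)** *For every $\varepsilon>0$ there is $\delta>0$ with this property. If $(y,A),(y',B)\in H$ have $D^+$-distance less than $\delta$, and $x\in A\cap p^{-1}(y)$, then some $x'\in B\cap p^{-1}(y')$ has $d^+(x,x')\le\varepsilon$.*

*Proof.* **Leaves and expansivity.** Let $\delta_0\le c$ be given by (H) for $\varepsilon=c$. We claim that
$$D^-\big((y,A),(y',B)\big)<\delta_0\quad\Longrightarrow\quad A=B.\tag{4}$$
Let $x\in A$, and choose $m\ge0$ with $d_{\le-m}(px,y)\le c$. For $n\ge m$, apply (H) at time $-n$. This gives $x_n\in B$ with
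$$d_{\ge-n}(x,x_n)\le c,\qquad d_{\le-n}(px_n,y')\le2c.$$
By (E0), $x_n\to x$. The triangle inequality on $[-n,-m]$ gives $d_{\le-m}(px_n,y')\le3c$. Hence $(x_n,y')\to(x,y')$ in $R$, and $x\in B$. By symmetry, (4) follows.

Now (2) and (4) give (3). If two points of $H$ have $D_{\mathbb Z}$-distance less than $\delta_0$, their base points agree by expansivity of $Y$, and their sets agree by (4). So $H$ is expansive.

**Canonical coordinates.** Let $a_k=(y_k,A_k)$ and $b_k=(y_k',B_k)$ satisfy $D(a_k,b_k)\to0$. It suffices to find $e_k\in H$ with $D^+(e_k,a_k)\to0$ and $D^-(e_k,b_k)\to0$.

Apply (H) to a point of $A_k$ over $y_k$. We obtain $w_k\in pB_k$ with $d^+(w_k,y_k)\to0$ and $d^-(w_k,y_k')\le2c$. By (E2), $d^-(w_k,y_k')\to0$. Put $e_k=(w_k,B_k)$. By (2), $D^-(e_k,b_k)\to0$, and hence $D(e_k,a_k)\to0$.

Suppose $D^+(e_k,a_k)\not\to0$. Along a subsequence there are then $n_k\to\infty$ with
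$$T^{n_k}a_k\to(y,A),\qquad T^{n_k}e_k\to(y,B),\qquad A\ne B.$$
The two base points agree because $d^+(w_k,y_k)\to0$.

Let $x\in A$. By (F1), there are $u_k\in A_k$ and $m$ with
$$T^{n_k}u_k\to x,\qquad d_{\le n_k-m}(pu_k,y_k)\le c.$$
Eventually $n_k\ge m$, so (H) applies to $a_k$, $e_k$ and $u_k$. It gives $u_k'\in B_k$ with $d^+(u_k,u_k')\to0$ and $d^-(pu_k',w_k)\le2c$. The triangle inequality on $[0,n_k-m]$ now gives, for large $k$,
$$d_{\le n_k-m}(pu_k',w_k)\le2c.$$
Also $T^{n_k}u_k'\to x$. By (C) and (F2), $x\in B$. The same argument with $a_k$ and $e_k$ exchanged gives $B\subset A$, a contradiction.

**Property (L).** Apply (H) with $\varepsilon,\delta\le c$. The resulting $x'$ satisfies $d_{\mathbb Z}(px',y')\le2c$, so $px'=y'$. ∎

### Hulls

Let $\mathcal A\subset H$ be nonempty, invariant and closed under rebasing. We call its closure $G$ a *hull*. By (3) and Lemma 1(b), $G$ is a Smale space, and its leaves are given by (3). Directly from the definitions:

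**(R)** If $\beta\mathcal A=Y$ and $pA=W^u(y)$ for every $(y,A)\in\mathcal A$, then $\beta:G\to Y$ is a regular cover.

For a factor map $p:X\to Y$ of expansive systems, define
$$\sigma_p(y)=\big(y,\,p^{-1}W^u(y)\big)\in\mathcal P(p).$$
The set $\sigma_p(Y)$ is invariant and closed under rebasing. The function $\sigma_p$ need not be continuous.

**Lemma 5.** *For any map $f:V\to Y$ of systems, $\sigma_pf$ is continuous at each point of a residual subset of $V$. In particular, $\beta:\overline{\sigma_p(Y)}\to Y$ is one-to-one over a residual set.*

*Proof.* The set-valued function
$$v\mapsto\big(R\cap(X\times\{fv\})\big)\cup\{\infty\}$$
has closed graph, so it is upper semicontinuous. Fort's theorem [Fo] states that an upper semicontinuous function with nonempty compact values in a metric space is continuous, for the Hausdorff metric, at a residual set of points. This proves the first assertion.

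For the second, take $f=\mathrm{id}$. Over a continuity point $y$, the only point of $\overline{\sigma_p(Y)}$ is $\sigma_p(y)$. ∎

## 4. Proof of Theorem A

Define
$$K(Y)=\overline{\{(y,W^u(y)):y\in Y\}}\subset\mathcal P(\mathrm{id}_Y),\qquad\kappa(y,A)=y.$$
This definition involves no choices.

Take a factor map $\nu:\Sigma\to Y$ from an SFT, and apply Section 3 with $p=\mathrm{id}_Y$. Since $W^u(y)=\nu(\nu^{-1}W^u(y))$, the space $K(Y)$ is a hull in $H$. By (R), $\kappa$ is a regular cover. Lemma 5 gives part 1.

For part 2, let $\gamma:Z\to Y$ be a regular cover. We claim that there is $n$ such that
$$z\sim_uz'\ \text{ and }\ d^-(\gamma z,\gamma z')\le c\quad\Longrightarrow\quad d_{\le-n}(z,z')\le c.\tag{5}$$
Otherwise there are pairs $z_k,z_k'$ satisfying the hypotheses for which the least time $t_k$ with $d(T^{t_k}z_k,T^{t_k}z_k')>c$ tends to $-\infty$. A subsequential limit $(z,z')$ of $(T^{t_k}z_k,T^{t_k}z_k')$ in $Z\times Z$ satisfies
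$$d(z,z')\ge c,\qquad d_{\le-1}(z,z')\le c,\qquad d_{\mathbb Z}(\gamma z,\gamma z')\le c.$$
So $z,z'$ are distinct points of one leaf with the same image. This is impossible, and (5) follows.

Put $\theta(z)=(\gamma z,\gamma W^u(z))$. Suppose that $z_k\to z$, that $z_k'\sim_uz_k$, and that $(\gamma z_k',\gamma z_k)\to(y',\gamma z)$ in $R(\mathrm{id}_Y)$. By (C) and (5), $d_{\le-m}(z_k,z_k')\le c$ for a fixed $m$. Any limit point of $(z_k')$ therefore lies in $W^u(z)$, and $y'\in\gamma W^u(z)$.

Taking $z_k=z$ shows that $\theta(z)\in\mathcal P(\mathrm{id}_Y)$. For general $z_k\to z$, the same argument proves (F2) for $\theta(z_k)\to\theta(z)$. Lemma 1(a) gives (F1). So $\theta$ is continuous.

On full leaves, $\theta(z)=(\gamma z,W^u(\gamma z))$. These leaves are dense and cover $Y$, so $\theta Z=K(Y)$. By (3), $\theta$ is $u$-bijective.

Suppose that also $\kappa\theta'=\gamma$. If $z$ lies on a full leaf and $\theta'z=(\gamma z,A)$, then
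$$A=\kappa W^u(\theta'z)\supset\gamma W^u(z)=W^u(\gamma z).$$
Thus $\theta'=\theta$ on a dense set, and hence everywhere. This proves part 2.

For part 3, let $h:Y\to Y'$ be a conjugacy. Apply part 2 to the regular covers $h\kappa$ and $h^{-1}\kappa'$. By uniqueness, the two resulting maps are mutually inverse.

For part 4, the identity of a Smale space is a regular cover. So $\kappa\theta=\mathrm{id}$ with $\theta$ onto, and $\kappa$ is a conjugacy. The last assertion follows from part 2. ∎

## 5. Proof of Theorem B

**Lemma 6.** *Let $q:Z\to Y$ be a map from a Smale space to an expansive system, and let $G\subset\mathcal S(q)$ be a hull. Put*
$$E=\{(z,(y,A))\in Z\times G:\ z\in A,\ qz=y\},$$
*with projections $\eta:E\to Z$ and $\rho:E\to G$. Then $E$ is a Smale space, $\eta$ is $u$-bijective, $\rho$ is an $s$-surjective factor map, and $\beta\rho=q\eta$.*

*Proof.* The set $E$ is invariant. It is closed by (F2), since the pairs $(z,qz)$ lie in $R_0$.

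By (3), the leaf of $(z,(y,A))\in E$ in the fibre product $Z\times_YG$ is
$$\{(z',(qz',A)):z'\sim_uz\}.$$
This leaf lies in $E$ because $A$ is saturated. Hence $E$ is a Smale space by Lemma 1(b,c), and $\eta$ is $u$-bijective.

The map $\rho$ is onto because $y\in qA$. Let $(z,a)\in E$ and $b\sim_sa$. For large $n$, apply (L) with $\varepsilon=c$ to $T^na$, $T^nb$ and $T^nz$. This gives $z'\sim_sz$ with $(z',b)\in E$. So $\rho$ is $s$-surjective. ∎

Given $\pi:X\to Y$, put $Z=K(X)$ and $q=\pi\kappa$. Let $\tilde Y$ be the hull $\overline{\sigma_q(Y)}\subset\mathcal S(q)$. With $G=\tilde Y$ in Lemma 6, set
$$\tilde X=E,\qquad\tilde\pi=\rho,\qquad\alpha=\kappa\eta.$$
The map $\eta$ is onto, since $(z,\sigma_q(qz))\in E$ for every $z$. By (R), $\beta$ is a regular cover. Theorem A(2) and Lemma 6 show that we have a tight lift satisfying part 1.

**Part 2.** For $\beta$ this is Lemma 5. By Theorem A(1) and Lemma 5, there is a residual set of $x\in X$ such that $\kappa^{-1}(x)$ is a single point $z$ and $\sigma_q\pi$ is continuous at $x$.

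Fix such an $x$. Let $(z,a)\in\tilde X$, and write $a=\lim\sigma_q(y_k)$. By (F1), there are $z_k$ with $(z_k,y_k)\to(z,qz)$. By (E2), $d^-(qz_k,y_k)\to0$. Using (2) and $\kappa z_k\to x$, we get
$$a=\lim\sigma_q(qz_k)=\lim\sigma_q\pi(\kappa z_k)=\sigma_q(\pi x).$$
So $\alpha^{-1}(x)$ is a single point.

**Part 3.** All the spaces and topologies were defined from $\pi$, the dynamics, and the topologies of $X$ and $Y$. Hence $(g,h)$ induces a conjugacy of squares.

For uniqueness, it suffices to consider an automorphism $(\tilde g,\tilde h)$ of the square that covers the identities of $X$ and $Y$. By (3) and the $u$-bijectivity of $\eta$,
$$\eta(e)=\big(\alpha e,\ \alpha W^u(e)\big)\quad(e\in\tilde X),\qquad a=\big(\beta a,\ \eta\tilde\pi^{-1}W^u(a)\big)\quad(a\in\tilde Y).$$
The first formula gives $\eta\tilde g=\eta$. The second then gives $\tilde h=\mathrm{id}$. Since $e=(\eta e,\tilde\pi e)$, also $\tilde g=\mathrm{id}$. ∎

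## 6. Proof of Theorem D

Let $q:\Sigma\to Y$ be a factor map from an SFT, and let $G=\overline{\sigma_q(Y)}$. By (R), $\beta:G\to Y$ is a regular cover. It is finite-to-one by Lemma 2.

Choose $r>0$ so that $D_{\mathbb Z}(b,b')\le2r$ implies $b=b'$ in $G$. Fix $a\in G$, and consider the local stable set
$$W=\{b\in G:D^+(a,b)\le r\}.$$
By the time reversal of (E2) in $G$, points of $W$ that are close for $D$ are uniformly close for $D^+$.

Let $C\subset W$ be connected. Choose $(y,B)\in C$ and $s\in B$ with $qs=y$. For $n\ge0$ put
$$V_n=\{(y',B')\in W:\ \text{some }s'\in B'\text{ has }qs'=y'\text{ and }s'_i=s_i\text{ for all }i\ge-n\}.$$
Apply (L) with $\varepsilon$ so small that $d^+(s',s'')\le\varepsilon$ forces $s'_i=s''_i$ for all $i\ge-n$. It follows that two sufficiently close points of $W$ are either both in $V_n$ or both outside it. So $V_n$ is open and closed in $W$.

Since $(y,B)\in V_n$, we have $C\subset V_n$ for every $n$. Continuity of $q$ gives $\beta C=\{y\}$. Thus $C$ is finite, and hence a point.

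Local stable sets of $G$ are therefore totally disconnected. They form compact neighbourhoods in the usual topology on global stable sets, so the global stable sets are totally disconnected too.

If $Y$ is a Smale space, $\beta$ is $u$-bijective by Theorem A(4). The same construction for $T^{-1}$ gives the other half of an $s/u$-bijective pair.

Finally, for general $Y$, apply the time-reversed construction to the Smale space $G$. We obtain an $s$-bijective factor map $\Sigma'\to G$, where $\Sigma'$ is a Smale space with totally disconnected unstable sets. Small local stable sets of $\Sigma'$ inject continuously into those of $G$, so they are totally disconnected as well. By the local product structure, $\Sigma'$ is totally disconnected, and hence conjugate to an SFT. ∎

Composing $\Sigma'\to G\to Y$ gives the following.

**Corollary 7.** *Every finitely presented system is the image of an SFT under a pre-injective factor map.*

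## 7. Proof of Theorem C

The lift of Theorem B does not suffice here. Let $X$ be the SFT with allowed two-letter words $00,01,02,13,23,33$, and let $\pi$ identify the letters $1$ and $2$. This map is finite-to-one, but it identifies $0^\infty13^\infty$ with $0^\infty23^\infty$. In the lift of Theorem B, these give distinct stably equivalent points with the same image under $\tilde\pi$.

We remove this obstruction by keeping track of multiplicities, first for shifts and then for leaves.

**Lemma 8.** *Let $\phi$ be a map from an SFT $\Sigma_0$ to a subshift, and suppose every periodic point has finitely many preimages. Then there is a factor map $\psi:\Sigma\to\Sigma_0$ from an SFT such that $\phi\psi$ is pre-injective.*

The first step below is a form of the finite ambiguity criterion of Weber and Seidl [WS]. The second is a lexicographic covering, in the spirit of Sakarovitch and de Souza [SS].

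*Proof.* Recode so that $\Sigma_0$ is the edge shift of a finite graph and $\phi$ reads edge labels.

**Step 1: the number of finite paths with a given label is bounded.** Suppose not. Then there are arbitrarily large families of paths with a common label and a common initial vertex. The prefixes of such a family form a tree of bounded degree, so some branch has arbitrarily many branching points.

Thus, for arbitrarily large $r$, there are equally labelled paths $P,P_1,\dots,P_r$ with a common initial vertex, and times $t_1<\dots<t_r$, such that $P_i$ agrees with $P$ in its first $t_i$ edges but not in the next one.

Write $Q(t)$ for the vertex of a path $Q$ after $t$ edges. Colour each pair $i<j$ by $(P(t_i),P(t_j),P_i(t_j))$. For large $r$, Ramsey's theorem gives a monochromatic triple $i<j<l$. Then
$$P(t_j)=P(t_l)=:u,\qquad P_i(t_j)=P_i(t_l)=P_j(t_l)=:u'.$$

Let $\xi,\zeta,\omega$ be the segments of $P,P_j,P_i$ between times $t_j$ and $t_l$. They have a common label $v$, and they run from $u$ to $u$, from $u$ to $u'$, and from $u'$ to $u'$, respectively. The first edges of $\xi$ and $\zeta$ differ. Hence the shifts of $\cdots\xi\xi\zeta\omega\omega\cdots$ by multiples of $|v|$ are distinct. They all map to the same periodic point, a contradiction.

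**Step 2: the cover.** Order the edges. Given a list $\ell=(\ell_1,\dots,\ell_r)$ of vertices, with repetitions allowed, and a letter $a$, consider the pairs $(i,e)$ where $e$ is an edge labelled $a$ leaving $\ell_i$. Order these pairs lexicographically, and let $\ell a$ be the resulting list of terminal vertices.

Start from a list $\ell^0$ containing each vertex once. For a word $w$, the list $\ell^0w$ has one entry for each path labelled $w$. By Step 1, only finitely many lists arise.

Form a finite graph whose vertices are the pairs $(\ell,i)$, where $\ell$ is one of these lists and $i$ is a position in it. For each edge $e$ leaving $\ell_i$, with label $a$, include an edge $(\ell,i,e)$ from $(\ell,i)$ to $(\ell a,i')$. Here $i'$ is the rank of $(i,e)$ in the order above. Let $\Sigma$ be the edge shift of this graph, and let $\psi$ read the coordinate $e$.

Every finite path of the original graph lifts, starting from the list $\ell^0$. By compactness, $\psi$ is onto.

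Suppose two points of $\Sigma$ have the same labels and agree outside a finite interval. Their lists agree at all times, by forward induction. Their pairs $(i,e)$ then agree by backward induction, because $\ell$, $a$ and $i'$ determine $(i,e)$. So $\phi\psi$ is pre-injective. ∎

**Proposition 9.** *Let $Z\xrightarrow{q}Y\xrightarrow{g}Y'$ be factor maps of expansive systems, with $Z$ a Smale space and $gq$ pre-injective. Then there are:*

- *a regular cover $\beta:G\to Y$ such that $g\beta$ is pre-injective;*
- *a Smale space $E$, a $u$-bijective factor map $\eta:E\to Z$, and an $s$-bijective factor map $\rho:E\to G$, with $\beta\rho=q\eta$.*

*Proof.* The map $q$ is pre-injective. Take $N$ from Lemma 2.

**Each leaf is closed over its image.** Let $L$ be a leaf of $Z$ with $qL\subset W^u(y)$. We show that $L\times\{y\}$ is closed in $R(q)$. Suppose $z_k\in L$ and $(z_k,y)\to(z,y)$. Put $z_k'=[z,z_k]\in L$. Then $d^+(z_k',z)\to0$, and $d_{\le-n}(qz_k',qz)\le3c$ for a fixed $n$. By (E2) and expansivity, $qz_k'=qz$ for large $k$. The fibre is finite and $z_k'\to z$, so eventually $z=z_k'\in L$.

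**Numbering the leaves.** Let $Z^\sharp=Z\times\{1,\dots,N\}$, with $T$ acting trivially on the second factor, and put $q^\sharp(z,i)=qz$. For $y\in Y$, let $L_1,\dots,L_r$ be the leaves in $q^{-1}W^u(y)$. Consider all sets
$$A=\bigcup_{j=1}^rL_j\times\{i_j\},\qquad i_1,\dots,i_r\in\{1,\dots,N\}\text{ distinct}.$$
Such sets exist because $r\le N$.

The resulting pairs $(y,A)$ form a subset $\mathcal A$ of $\mathcal S(q^\sharp)$ that is invariant and closed under rebasing. Let $G$ be its closure. By (R), $\beta:G\to Y$ is a regular cover.

Take $E$ and $\rho$ from Lemma 6 applied to $q^\sharp$, and let $\eta$ be the composite $E\to Z^\sharp\to Z$. It is $u$-bijective and onto.

**Separation.** We claim that for every $(y,A)\in G$,
$$z,z'\in A,\quad z\sim_sz',\quad gq^\sharp z=gq^\sharp z'\quad\Longrightarrow\quad z=z'.\tag{6}$$
First suppose $(y,A)\in\mathcal A$. Stably equivalent points of $A$ carry the same number, so they lie in the same leaf. Then (6) follows from pre-injectivity of $gq$.

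In general, write $(y,A)=\lim(y_k,A_k)$ with $(y_k,A_k)\in\mathcal A$. By (F1), choose $z_k,z_k'\in A_k$ with $(z_k,y_k)\to(z,y)$ and $(z_k',y_k)\to(z',y)$. Replacing them by $[z,z_k]$ and $[z',z_k']$ preserves these properties and gives in addition
$$d^+(z_k,z)\to0,\qquad d^+(z_k',z')\to0.$$
So $z_k\sim_sz_k'$ for large $k$, and $d^+(gq^\sharp z_k,gq^\sharp z_k')\to0$.

By (C), $d_{\le-n}(gq^\sharp z_k,gq^\sharp z_k')\le2c$ for a fixed $n$. By (E2) and expansivity, $gq^\sharp z_k=gq^\sharp z_k'$ for large $k$. The case already proved gives $z_k=z_k'$, and hence $z=z'$. This proves (6).

**Conclusion.** By (6), $\rho$ is $s$-resolving. By Lemma 6 it is therefore $s$-bijective.

Let $a,a'\in G$ be both stably and unstably equivalent, with $g\beta a=g\beta a'$. By (3), $a=(y,A)$ and $a'=(y',A)$ for one set $A$. Since $\rho$ is onto and $s$-surjective, there are stably equivalent points $(z,a),(z',a')\in E$. By (6), $z=z'$. So $y=y'$ and $a=a'$. Thus $g\beta$ is pre-injective. ∎

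*Proof of Theorem C.* The implications $5\Rightarrow4$ and $3\Rightarrow2\Rightarrow1$ are immediate.

Assume 4. Then $\pi\alpha=\beta\tilde\pi$ is pre-injective, so its fibres have bounded cardinality by Lemma 2. Since $\alpha$ is onto, 3 follows.

Assume 1. By Corollary 7, choose pre-injective factor maps $\nu_X:\Sigma_X\to X$ and $\nu_Y:\Sigma_Y\to Y$ from SFTs. The fibre product
$$\Sigma_0=\{(s,t)\in\Sigma_X\times\Sigma_Y:\ \pi\nu_Xs=\nu_Yt\}$$
is a totally disconnected Smale space, hence an SFT. Its projection $\mathrm{pr}_1$ onto $\Sigma_X$ is surjective.

The fibre of $\mathrm{pr}_2$ over a periodic point $t$ is a copy of $\nu_X^{-1}\pi^{-1}(\nu_Yt)$. It is finite by assumption 1 and Lemma 2. So Lemma 8 gives a factor map $\psi:\Sigma\to\Sigma_0$ from an SFT with $\mathrm{pr}_2\psi$ pre-injective. Then
$$\nu=\nu_X\,\mathrm{pr}_1\psi:\Sigma\to X$$
is a factor map, and $\pi\nu=\nu_Y\,\mathrm{pr}_2\psi$ is pre-injective.

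Apply Proposition 9 with $(q,g)=(\nu,\pi)$. It gives a regular cover $\gamma:X'\to X$ with $\pi\gamma$ pre-injective.

Apply Proposition 9 again with $(q,g)=(\pi\gamma,\mathrm{id}_Y)$. It gives a regular cover $\beta:\tilde Y\to Y$, a Smale space $\tilde X$, a $u$-bijective factor map $\eta:\tilde X\to X'$, and an $s$-bijective factor map $\tilde\pi:\tilde X\to\tilde Y$, with $\beta\tilde\pi=\pi\gamma\eta$.

Put $\alpha=\gamma\eta$. By Theorem A(2), applied to $\gamma$ and to $\beta$, this lift is tight. This proves 5. ∎
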